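\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{An $8$-Approximation and a Data-Point Barrier\\ for Continuous $k$-Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In continuous $k$-means, the centers may be placed anywhere in an arbitrary metric space. The usual approach restricts them to the data points, which loses a factor of $4$, and then runs an algorithm for the discrete problem. This currently gives a ratio of $19.6+\eps$. Unless $\mathrm{P}=\mathrm{NP}$, no discrete algorithm can bring the product of the two losses below $4(1+3/e)\approx 8.41$. We give a deterministic polynomial-time $8$-approximation, so the continuous problem is strictly easier than this reduction can ever show. Our algorithm rounds a linear program over balls, protects each client with two backups, and removes surplus centers using the stars of bi-point rounding.

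On the negative side, although some $k$ data points always cost at most $4$ times the continuous optimum, we show that for some $\delta>0$ it is NP-hard to find $k$ data points within a factor of $4+\delta$.
\end{abstract}

\section{Introduction}

We consider $k$-means without a list of candidate centers. The input is an integer $k\ge1$ and a multiset $\C$ of $n$ clients in a metric space $(X,d)$. The task is to \emph{open} a set $S\subseteq X$ of at most $k$ centers minimizing
\[
\cost(S):=\sum_{j\in\C}d(j,S)^2 .
\]
The space $X$ may be infinite or exponentially large. This is the usual situation when the clients are strings, rankings, curves, or points of $\ell_\infty$, and the best center for a cluster is not itself one of the clients.

\subsection{Related Work}

Two approaches have been used for this problem. The first is to reduce it to \emph{discrete} $k$-means, with $\C$ as the set of candidate centers. An $\alpha$-approximation for the discrete problem then gives a $4\alpha$-approximation (see Lemma~\ref{lem:four}). The ratio $\alpha$ has fallen from $9+\eps$ \cite{ANSW} to $5.83$ \cite{CCGGLW}, to $5+\eps$ \cite{BGH1}, and recently to $4.9+\eps$ \cite{Spectral}. The resulting ratio of $19.6+\eps$ is the best published guarantee that we know of. This approach has a hard limit. The reduction from maximum coverage, with all distances equal to $1$ or $2$, shows that $\alpha<1+3/e$ is NP-hard even when the candidates are exactly the clients \cite{Feige,GK}. Hence $4\alpha\ge 8.41$.

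The second approach attacks the continuous problem directly. Cohen-Addad, Karthik and Lee \cite{CKL} proved that it is NP-hard to approximate within $4-\eps$, already for constant $k$. Chakrabarty, Negahbani and Sarkar \cite{CNS} then asked whether the extra loss of the reduction is inherent. They introduced linear programs whose variables are balls around clients, and solved them by round-or-cut. For facility location, their ratio beats anything the reduction could give. For $k$-means they obtained $32$, which beat the reduction only with the discrete ratio known at the time. (Euclidean space is a different matter. There, good candidate centers can be listed and $11/3+\eps$ is known \cite{BGH2}. We do not improve on that.)

Our methods come from work on $k$-median. Jain and Vazirani \cite{JV} rounded a \emph{bi-point solution}, a convex combination of a small solution $F_1$ and a large solution $F_2$, using stars centered in $F_2$. Li and Svensson \cite{LS} showed how to remove a constant number of surplus facilities. Gowda, Pensyl, Srinivasan and Trinh \cite{GPST} returned to the $F_2$-centric stars. In a scheme that resembles ours, they gave each client a primary and a secondary backup, and organized the analysis by the ratio of the two backup distances.

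Lastly, Byrka et al.\ \cite{BGH1} introduced an iterative rounding whose potential charges a client for its surviving fractional assignment and for its distance to an open facility. In \cite{BGH2}, the number of open facilities is controlled by biased sampling and an exponential supermartingale. The $(1+2/e+\eps)$-approximation for $k$-median in \cite{OAI}, and its sequel \cite{HMM}, let the coefficient of the potential depend on the surviving mass. We borrow all three devices. The algorithms themselves need explicit fractional facilities, which the continuous problem does not provide.

\subsection{Our Work}

Throughout, $\OPT$ denotes the optimal cost over all of $X$. Our algorithms never look at $X$.

\begin{definition}[Data-point algorithm]
A data-point algorithm receives $k$ and the rational distances between clients, and opens centers only at clients. Its cost is compared with $\OPT$.
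\end{definition}

\begin{lemma}[Folklore]\label{lem:four}
For every nonempty $Q\subseteq\C$ and every $o\in X$, some $c\in Q$ satisfies $\sum_{j\in Q}d(j,c)^2\le4\sum_{j\in Q}d(j,o)^2$.
\end{lemma}
\begin{proof}
Let $c$ be the client of $Q$ nearest to $o$. Then $d(j,c)\le d(j,o)+d(o,c)\le2d(j,o)$ for all $j\in Q$.
\end{proof}

Our rounding has two backups, which resemble those of \cite{GPST}. In each step, one client is chosen as a \emph{pivot} and spends its fractional mass on a chance of being opened. Nearby clients lose whatever mass they may have shared with it. The pivot is their primary backup. If it stays closed, the pivot's own nearest open center is their secondary backup. As in \cite{GPST}, the loss depends on the ratio of the two distances, and here the worst ratio can be found in closed form.

Two difficulties are specific to the continuous problem. First, the linear program does not say which clients share a center. We therefore remove the largest overlap that the triangle inequality permits, and show that the total mass spent can still be certified by disjoint balls. Second, no single client is guaranteed a small loss. Instead, we show that for every \emph{pair} of clients, the effects they have on each other as pivots sum to at most zero.

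\begin{theorem}\label{thm:pseudo}
There is a deterministic polynomial-time data-point algorithm that opens at most $k+14000$ centers and has cost at most $7.95\cdot\OPT$.
\end{theorem}

The reduction of \cite{LS} edits the list of candidate facilities, so it does not apply as stated. We give a short replacement based on $F_2$-centric stars.

\begin{theorem}\label{thm:stars}
Let $c\ge1$. Given $S\subseteq\C$ with $|S|\le k+c$ and $\cost(S)\le7.95\cdot\OPT$, one can find at most $k$ clients of cost at most $8\cdot\OPT$ using $n^{O(c)}$ arithmetic operations.
\end{theorem}

Together, these give the main result. It answers the question of \cite{CNS} for $k$-means against every possible discrete algorithm, assuming $\mathrm{P}\ne\mathrm{NP}$.

\begin{corollary}
Continuous $k$-means has a deterministic polynomial-time $8$-approximation in every metric space.
\end{corollary}

We do not determine the approximation threshold, which now lies between $4$ and $8$. We do show that data points alone cannot reach the lower end, although Lemma~\ref{lem:four} says that such a solution exists.

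\begin{theorem}\label{thm:barrier}
There is a constant $\delta>0$ such that, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time data-point algorithm opens at most $k$ centers and has ratio $4+\delta$.
\end{theorem}

Section~\ref{sec:alg} contains the algorithm. Section~\ref{sec:stars} proves Theorem~\ref{thm:stars}, Section~\ref{sec:main} describes the main rounding procedure, and Section~\ref{sec:factor} proves the inequality that determines its factor and deduces Theorem~\ref{thm:pseudo}. Section~\ref{sec:barrier} proves Theorem~\ref{thm:barrier}, and Section~\ref{sec:discussion} lists what remains open.

\section{Rounding Algorithm}\label{sec:alg}

\subsection{Preliminaries}

We write $x^+:=\max\{x,0\}$. We assume that $\C$ has more than $k$ distinct points, since otherwise the cost is zero. Let $d_{\min}$ and $d_{\max}$ be the smallest and largest positive distances between clients.

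Any single client is a solution of cost at most $nd_{\max}^2$. Fix any solution $O\subseteq X$ with $|O|\le k$ and at most this cost, and from now on write $\OPT$ for $\cost(O)$. The algorithm does not depend on $O$, so this also covers spaces in which the optimum is not attained. Two distinct points share a center of $O$, so $\OPT\ge d_{\min}^2/2$.

Let $\gamma:=1/2000$. Let $\R$ be the set of radii $(1+\gamma)^i\gamma d_{\min}/n$, for $i=0,1,\dots$, up to the first one that is at least $nd_{\max}$. A \emph{measure} is a nonnegative rational vector $\nu$ indexed by $\R$. We write $|\nu|$ for its total mass, $\nu(\le r)$ for its mass on radii at most $r$ (and similarly for other ranges), and
\[
I(\nu):=\sum_{r\in\R}r^2\nu(r).
\]

A \emph{packing} is a set of pairs $(j,r_j)\in\C\times\R$, with distinct clients, such that $d(j,j')>r_j+r_{j'}$ for any two of them. Following \cite{CNS}, we use a relaxation with one measure $x_j$ per client, describing the distance from $j$ to its center. For a cost estimate $U>0$, the polytope $P_U$ is given by
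\begin{align}
&|x_j|=1\ \text{ for all } j\in\C,\qquad x\ge0,\qquad \sum_{j\in\C}I(x_j)\le U,\label{eq:lp}\\
&\sum_{(j,r_j)\in\Pi}x_j(\le r_j)\le k\ \text{ for every packing }\Pi.\label{eq:pack}
\end{align}

\begin{lemma}\label{lem:valid}
If $U\ge(1+3\gamma)\OPT$, then $P_U$ is nonempty.
\end{lemma}
\begin{proof}
Put all the mass of $x_j$ on the smallest radius in $\R$ that is at least $d(j,O)$. Then
\[
\sum_jI(x_j)\le(1+\gamma)^2\OPT+\gamma^2d_{\min}^2\le(1+3\gamma)\OPT.
\]
In a packing, each pair with $x_j(\le r_j)=1$ has a center of $O$ within distance $r_j$ of $j$. These centers are distinct by the triangle inequality, which gives (\ref{eq:pack}).
\end{proof}

\subsection{Star-Rounding Algorithm}\label{sec:stars}

In this section we prove Theorem~\ref{thm:stars}. As in \cite{LS}, and in the work of Awasthi, Blum and Sheffet on stable instances \cite{ABS}, either the surplus is cheap to delete or the solution nearly reveals the optimal clusters.

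For $T\subseteq\C$ with $|T|\ge2$ and $t\in T$, let $L_t:=d(t,T\setminus\{t\})$ and $Q_t:=\{j\in\C:d(j,t)\le L_t/5\}$. Let $\hat t\in Q_t$ minimize $\sum_{j\in Q_t}d(j,\hat t)^2$. Set $N:=180\cdot841\,c$.

The algorithm starts from $S$ and repeatedly deletes the center whose deletion is cheapest, until at most $k$ centers remain. The final set is one candidate. In addition, for every set $T$ with $|T|>k$ in this sequence, it forms the candidates
\[
\{\hat t:t\in T\setminus Y\}\cup Z,\qquad Y\subseteq T,\quad Z\subseteq\C,\quad |Y|,|Z|\le2N .
\]
It returns the cheapest candidate with at most $k$ centers. There are $n^{O(c)}$ candidates.

If every deletion costs at most $\OPT/(20c)$, then the final set costs at most $8\cdot\OPT$. Otherwise, let $T$ be the first set in the sequence with $|T|>k$ from which every deletion costs more than $\OPT/(20c)$. Then $\cost(T)\le8\cdot\OPT$.

Regard $O$ as $F_1$ and $T$ as $F_2$. Form $F_2$-centric stars by making each $o\in O$ a leaf of its nearest center in $T$. Call $t\in T$ \emph{far} if $d(t,O)>L_t/20$. Call it \emph{good} if it is not far and has exactly one leaf.

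\begin{lemma}\label{lem:good}
At most $2N$ centers of $T$ are not good, and at most $2N$ centers of $O$ are not leaves of good centers.
\end{lemma}
\begin{proof}
Assign each client to one nearest center in $T$. Suppose $t$ is far and $j$ is assigned to $t$. Then $L_t<20(d(j,T)+d(j,O))$. So after deleting $t$, the cost of $j$ is at most
\[
\big(21\,d(j,T)+20\,d(j,O)\big)^2\le841\big(d(j,T)^2+d(j,O)^2\big).
\]
Summed over all clients, the right side is at most $841\cdot9\cdot\OPT$. Each deletion costs more than $\OPT/(20c)$, so the number $n_0$ of far centers is at most $N$.

If $t$ is not far, then the center of $O$ nearest to $t$ is a leaf of $t$. Let $n_1$ count the good centers, and let $n_2$ count the centers that are not far and have at least two leaves. Then
\[
n_0+n_1+n_2=|T|>k\ge|O|\ge n_1+2n_2 .
\]
Hence $n_2<n_0$, and $|O|-n_1<n_0+n_2\le2N$.
\end{proof}

\begin{lemma}\label{lem:recenter}
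Let $t$ be good, with leaf $o$. Serving the cluster of $o$ from $\hat t$ costs at most $64/9$ times as much as serving it from $o$.
\end{lemma}
\begin{proof}
We have $d(t,o)\le L_t/20$. Any other $o'\in O$ is at least as close to another center of $T$ as it is to $t$, so $d(t,o')\ge L_t/2$. Thus every $j\in Q_t$ has $d(j,o)\le L_t/4<3L_t/10\le d(j,o')$, and $Q_t$ lies in the cluster of $o$. By Lemma~\ref{lem:four}, the cost of $Q_t$ grows by a factor of at most $4$.

A client $j\notin Q_t$ has $d(j,o)>3L_t/20$, while $d(o,\hat t)\le L_t/4$. Therefore $d(j,\hat t)\le\frac83d(j,o)$.
\end{proof}

Take $Y$ to be the set of centers of $T$ that are not good. For each center of $O$ that is not the leaf of a good center and has a nonempty cluster, put into $Z$ the client given by Lemma~\ref{lem:four} for that cluster. By Lemma~\ref{lem:good}, the algorithm considers this pair $Y,Z$. The candidate has at most $|O|\le k$ centers, and by Lemma~\ref{lem:recenter} it costs at most $\frac{64}9\OPT<8\cdot\OPT$. This proves Theorem~\ref{thm:stars}.

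\subsection{Main Algorithm}\label{sec:main}

We now round a point $x$ that satisfies (\ref{eq:lp}). We do not assume (\ref{eq:pack}).

If two clients at distance $D$ share a center, their distances $r,r'$ to it satisfy $r+r'\ge D$. The next definition gives the most mass that one client could share with the other, taken as close to the first client as possible.

\begin{definition}[Overlap]
Let $\nu,\nu'$ be measures and let $D\ge0$. Split both into units of a common mass. Form a bipartite graph by joining a unit of $\nu$ at radius $r$ to a unit of $\nu'$ at radius $r'$ whenever $r+r'\ge D$. The overlap $\ell=\ell(\nu,\nu',D)$ is the vector on $\R$ for which $\ell(\le r)$ is the mass of a maximum matching among those that use only units of $\nu$ of radius at most $r$.
\end{definition}

\begin{lemma}\label{lem:overlap}
Let $\ell=\ell(\nu,\nu',D)$ and $\ell'=\ell(\nu',\nu,D)$. Then:
\begin{enumerate}
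\item $0\le\ell\le\nu$, and $\ell(\nu,\nu,0)=\nu$.
\item For every $r\in\R$,
\[
(\nu-\ell)(\le r)=\max_{\rho\in\R,\ \rho\le r}\big(\nu(\le\rho)-\nu'(\ge D-\rho)\big)^+ .
\]
\item $|\ell|=|\ell'|$. If $\mu$ is this common mass, then $\sqrt{I(\ell)}+\sqrt{I(\ell')}\ge D\sqrt\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding a vertex raises the size of a maximum matching by zero or one, and for $D=0$ the graph is complete. This gives item 1.

For item 2, consider a vertex cover of the graph restricted to units of $\nu$ of radius at most $r$. Either it contains all these units, or there is a largest radius $\rho$ at which it omits one. In the second case, it contains all units of $\nu$ in $(\rho,r]$ and all units of $\nu'$ of radius at least $D-\rho$. Conversely, for every $\rho\le r$ these two groups form a cover. The formula now follows from K\H{o}nig's theorem.

For item 3, the matchable sets of units of $\nu$ form a transversal matroid. The greedy algorithm, run in increasing order of radius, finds a basis whose mass distribution is $\ell$. In the same way, $\ell'$ is the distribution of a basis on the other side. Both bases have the size of a maximum matching.

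The Mendelsohn--Dulmage theorem \cite{MD} says that if a set on one side of a bipartite graph and a set on the other side can each be covered by a matching, then one matching covers both. Such a matching pairs our two bases with each other, and each of its pairs has $r+r'\ge D$. Minkowski's inequality gives the claim.
\end{proof}

Item 2 shows that the overlap does not depend on the unit of mass. It also computes the overlap in polynomial time, using only additions, subtractions and comparisons.

\subsubsection{Algorithm Definition}

Fix the parameters
\[
\eps:=10^{-3},\qquad \eta:=\eps/2,\qquad A:=11.88,\qquad f(m):=m-\eps m(1-m).
\]
On $[0,1]$, the function $f$ increases from $0$ to $1$, has slope at most $1+\eps$, and satisfies $f(m)\le m$.

The algorithm keeps a set $S$ of open centers, a measure $\nu_j$ for each client, and a counter $W$. Initially $S=\varnothing$, $\nu_j=x_j$ and $W=U/100$. A client is \emph{active} if $\nu_j\ne0$. Let $z_j:=\min\{8U,d(j,S)^2\}$, where $d(j,\varnothing)=\infty$. At all times,
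\begin{equation}\label{eq:lip}
\sqrt{z_j}\le\sqrt{z_{j'}}+d(j,j')\qquad\text{for all }j,j'\in\C.
\end{equation}
The potential of a client, and the total potential, are
\[
\phi(\nu,z):=\big(1-f(|\nu|)\big)z+\frac{A\cdot I(\nu)}{|\nu|+1/2},
\qquad
\Psi:=W+\sum_{j\in\C}\phi(\nu_j,z_j).
\]
Note that $\phi(0,z)=z$. The denominator encourages a client with little mass to give up that mass early. Such clients make poor pivots, since they are rarely opened.

\begin{definition}[Move]
A move $(s,B)$ consists of an active client $s$, the pivot, and a bit $B$. Let $m:=|\nu_s|$. The move does the following.
\begin{enumerate}
\item If $B=1$, add $s$ to $S$ and update every $z_j$.
\item Simultaneously for all $j$, replace $\nu_j$ by $\nu_j-\ell(\nu_j,\nu_s,d(j,s))$. Then replace $\nu_j$ by $0$ if this lowers $\phi(\nu_j,z_j)$.
\item Multiply $W$ by $1+\eta(B-m)+\eta^2(B-m)^2$.
\end{enumerate}
\end{definition}

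While some client is active, the algorithm makes the move that results in the smallest $\Psi$. Each move deactivates its pivot, so there are at most $n$ moves. All masses remain multiples of one common unit, and $W$ is updated at most $n$ times, so all numbers have polynomial size.

For the analysis, we compare the chosen move with a \emph{random move}. Its pivot $s$ is uniform among the active clients, and $B=1$ with probability $f(|\nu_s|)$.

\subsubsection{Bounding the number of centers}

Let $s_1,\dots,s_q$ be the pivots, and let $m_i$ be the mass of $s_i$ when it is chosen. We first bound the total mass spent. The proof is a local-ratio argument in the style of \cite{LR}.

\begin{lemma}\label{lem:packing}
One can find in polynomial time a packing $\Pi$ with $\sum_{(j,r_j)\in\Pi}x_j(\le r_j)\ge\sum_{i=1}^qm_i$.
\end{lemma}
\begin{proof}
Let $\nu^i_j$ be the measure of $j$ just before move $i$, with $\nu^{q+1}_j=0$. For $i=q+1,q,\dots,1$, we build a packing whose weight under $\nu^i$ is at least $m_i+\dots+m_q$. For $i=q+1$, the empty packing will do.

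Suppose we have such a packing for $i+1$, and let $s:=s_i$. Discard its pairs of weight zero, so that $s$ does not occur in it. By Lemma~\ref{lem:overlap}(2), each remaining pair $(j,r_j)$ has a radius $\rho_j\le r_j$ with
\[
\nu^i_j(\le\rho_j)\ \ge\ \nu^{i+1}_j(\le r_j)+\nu^i_s\big(\ge d(j,s)-\rho_j\big).
\]
Replace each $r_j$ by $\rho_j$. Let $h$ be the minimum of $d(j,s)-\rho_j$ over these pairs, with $h=\infty$ if there are none. The new weight under $\nu^i$ exceeds the old weight under $\nu^{i+1}$ by at least $\nu^i_s(\ge h)$.

Now add $s$ with the largest radius in $\R$ that is less than $h$, if there is one. The result is still a packing, and its weight grows by $\nu^i_s(<h)$. The total gain is at least $|\nu_s^i|=m_i$.
\end{proof}

Next we show that $W$ tracks the difference between the centers opened and the mass spent.

\begin{lemma}\label{lem:counter}
A random move does not increase $W$ in expectation. When the algorithm stops,
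\[
W\ge\frac U{100}\exp\Big(\eta\Big(|S|-\sum_im_i\Big)\Big).
\]
\end{lemma}
\begin{proof}
Fix a pivot of mass $m$, and let $\xi:=B-m$. Then $\E[\xi]=-\eps m(1-m)$. Since $f(m)\le m$ and $1-f(m)\le2(1-m)$,
\[
\E[\xi^2]=f(m)(1-m)^2+(1-f(m))m^2\le2m(1-m).
\]
As $\eta=\eps/2$, this gives $\E[1+\eta\xi+\eta^2\xi^2]\le1$. The second statement follows from $1+y+y^2\ge e^y$ for $|y|\le1$.
\end{proof}

\subsubsection{Cost Analysis}

Let $\Delta(j,j')$ be the expected change in the potential of $j$ under a random move, given that the pivot is $j'$. If the overlap is zero, then $\Delta(j,j')\le0$, because $z_j$ can only decrease. In particular, this holds for inactive $j$.

\begin{lemma}\label{lem:client}
Let $j,j'$ be active clients at distance $D$, with masses $m,m'$, and let $z:=z_j$. Let $\ell:=\ell(\nu_j,\nu_{j'},D)$, and put
\[
\mu:=|\ell|,\qquad J:=I(\ell),\qquad M:=m+\tfrac12,\qquad w:=\max\{\mu/M,\ f(m')\}.
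\]
Then
\[
\Delta(j,j')\le\Big(1+\eps+\frac{m-\mu}M\Big)\mu D^2+K\,(z-D^2)^+-\frac{AJ}M,
\]
where $K:=f(m)-f(m')-(1-w)f(m-\mu)$.
\end{lemma}
\begin{proof}
Write $a:=m-\mu$, $t:=\mu/M$, $I:=I(\nu_j)$ and $\zeta:=\min\{z,D^2\}$. After the move, $z_j$ takes the value $\tilde z=\zeta$ if the pivot opens, and $\tilde z=z$ otherwise. The new potential is the smaller of
\[
\tilde z\quad\text{(drop the measure)}\qquad\text{and}\qquad
(1-f(a))\,\tilde z+\frac{A(I-J)}{M-\mu}\quad\text{(keep it)}.
\]
So any rule for choosing between the two gives an upper bound.

Draw $\omega$ uniformly from $[0,1]$. Open the pivot when $\omega\le f(m')$, and drop the measure when $\omega\le t$. The measure is kept with probability $1-t=(M-\mu)/M$. With probability $1-w$, it is kept and the pivot stays closed. The expected new potential is therefore at most
\[
\zeta\big(1-(1-t)f(a)\big)+(z-\zeta)\big(1-f(m')-(1-w)f(a)\big)+\frac{A(I-J)}M .
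\]
Subtracting the old potential $(1-f(m))z+AI/M$ leaves
\[
\zeta\big(f(m)-f(a)+tf(a)\big)+K(z-\zeta)-\frac{AJ}M .
\]
Finally, $\zeta\le D^2$, $z-\zeta=(z-D^2)^+$, and $0\le f(m)-f(a)+tf(a)\le(1+\eps)\mu+ta$.
\end{proof}

\subsection{The Factor-Revealing Inequality}\label{sec:factor}

The bound in Lemma~\ref{lem:client} can be positive and arbitrarily large. We will add it to the bound in which the two clients exchange roles. The choice of $A$ comes from the following inequality.

\begin{claim}\label{claim:scalar}
Let $0\le m'\le m\le1$, and put $M:=m+\frac12$ and $M':=m'+\frac12$. Then
\[
\Big(2+\frac mM+\frac{m'}{M'}+\frac{3(m-m')}{\min\{1,M\}}\Big)(M+M')\le\frac{71}6 .
\]
\end{claim}
\begin{proof}
If $m\le1/2$, the first factor is at most $9/2$ and the second is at most $2$.

For $m\ge1/2$, both factors increase with $m$, so we may take $m=1$. With $s:=m'$, the product is
\[
\Big(\frac{20}3-3s-\frac1{2s+1}\Big)(2+s)=\frac{77}6+\frac{2s}3-3s^2-\frac3{2(2s+1)} .
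\]
The inequality $(4s-1)^2\ge0$ rearranges to $\frac3{2(2s+1)}\ge\frac43(1-s)$. So the product is at most $\frac{23}2+2s-3s^2\le\frac{71}6$.
\end{proof}

\begin{lemma}\label{lem:pair}
For all active clients $j,j'$, possibly equal, $\Delta(j,j')+\Delta(j',j)\le0$.
\end{lemma}
\begin{proof}
Use the notation of Lemma~\ref{lem:client} for $j$, and primed symbols for the corresponding quantities of $j'$. By Lemma~\ref{lem:overlap}(3), the two overlaps have the same mass $\mu$. We may assume that $0<\mu\le m'\le m$. Define
\[
\sigma:=f(m)-f(m'),\qquad \tau:=\frac\mu{\min\{1,M\}},\qquad \lambda:=\tau+3\eps\mu(1-\tau).
\]
If $M\ge1$, then $\tau=\mu$. If $M<1$, then $m<1/2$ and $\tau\le m/M\le1/2$. In both cases,
\begin{equation}\label{eq:tau}
m-m'\le1-\tau\qquad\text{and}\qquad 2\tau-1\le\mu .
\end{equation}

\emph{Step 1: $K'\le-\sigma$ and $K\le\lambda\sigma$.}
The first bound is immediate from the definition of $K'$. For the second, let $a:=m-\mu$ and $\sigma_0:=f(m)-f(\mu)$, so that $\sigma_0\ge\sigma$. Direct calculation gives $\sigma_0=a(1-\eps+\eps(m+\mu))$ and $f(a)=\sigma_0-2\eps\mu a$. Since $a\le\sigma_0/(1-\eps)$,
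\[
f(a)\ge(1-3\eps\mu)\,\sigma_0 .
\]
We also have $(1-w)\sigma_0\ge(1-\tau)\sigma$. If $w=\mu/M$, this holds because $w\le\tau$. If $w=f(m')$, it follows from $f(\mu)\le\tau$ and the identity
\[
(1-f(m'))\sigma_0-(1-f(\mu))\sigma=(1-f(m))(f(m')-f(\mu))\ge0 .
\]
Hence $(1-w)f(a)\ge(1-\tau)(1-3\eps\mu)\sigma=(1-\lambda)\sigma$, which is the bound $K\le\lambda\sigma$.

\emph{Step 2: the worst ratio between the backups.}
Let $H:=K(z-D^2)^++K'(z'-D^2)^+$. We claim that
\begin{equation}\label{eq:H}
H\le\mu D^2\Big(\frac{3(m-m')}{\min\{1,M\}}+13\eps+\frac43\mu\Big).
\end{equation}
If $m=m'$, then $\sigma=0$ and $H\le0$. So assume $m>m'$. Then $\lambda<1$ by (\ref{eq:tau}).

The primary backup of $j$ is at distance $D$. Its secondary backup is reached through $j'$. Write $\max\{\sqrt{z'},D\}=D+y$ with $y\ge0$. By (\ref{eq:lip}), $z\le(2D+y)^2$. Step 1 now gives
\begin{align*}
H&\le\sigma\big(\lambda(3D^2+4Dy+y^2)-(2Dy+y^2)\big)\\
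&=\sigma\big(3\lambda D^2+2(2\lambda-1)Dy-(1-\lambda)y^2\big)\\
&\le\sigma D^2\Big(3\lambda+\frac{((2\lambda-1)^+)^2}{1-\lambda}\Big).
\end{align*}
We have $\sigma\le(1+\eps)(m-m')$ and $m-m'\le\min\{1,M\}$. Therefore
\[
\frac{3\sigma\lambda}\mu\le3(1+\eps)(m-m')\Big(\frac1{\min\{1,M\}}+3\eps\Big)\le\frac{3(m-m')}{\min\{1,M\}}+13\eps .
\]
By (\ref{eq:tau}), $\frac\sigma{1-\lambda}\le\frac{1+\eps}{1-3\eps}$ and $(2\lambda-1)^+\le(1+6\eps)\mu$. Thus
\[
\frac{\sigma((2\lambda-1)^+)^2}{\mu(1-\lambda)}\le\frac{(1+\eps)(1+6\eps)^2}{1-3\eps}\,\mu\le\frac43\mu .
\]
This proves (\ref{eq:H}).

\emph{Step 3: adding the two bounds.}
Since $M,M'\le3/2$, we have $\mu/M+\mu/M'\ge\frac43\mu$. So Lemma~\ref{lem:client} and (\ref{eq:H}) give
\[
\Delta(j,j')+\Delta(j',j)\le\mu D^2\Big(2+\frac mM+\frac{m'}{M'}+\frac{3(m-m')}{\min\{1,M\}}+15\eps\Big)-A\Big(\frac JM+\frac{J'}{M'}\Big).
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:overlap}(3),
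\[
\frac JM+\frac{J'}{M'}\ge\frac{(\sqrt J+\sqrt{J'})^2}{M+M'}\ge\frac{\mu D^2}{M+M'} .
\]
Using Claim~\ref{claim:scalar} and $M+M'\le3$, we conclude that
\[
\Delta(j,j')+\Delta(j',j)\le\frac{\mu D^2}{M+M'}\Big(\frac{71}6+45\eps-A\Big)\le0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:roundorcut}
Given $x$ satisfying (\ref{eq:lp}), one can find in polynomial time either a violated inequality (\ref{eq:pack}), or a set $S\subseteq\C$ with $|S|\le k+14000$ and $\cost(S)\le7.93\,U$.
\end{lemma}
\begin{proof}
Run the algorithm of Section~\ref{sec:main}. Under a random move, the expected change of $\sum_j\phi(\nu_j,z_j)$ is the average of $\sum_j\Delta(j,j')$ over the active clients $j'$. Inactive $j$ contribute at most zero, and so do the active pairs, by Lemma~\ref{lem:pair}. Together with Lemma~\ref{lem:counter}, this shows that some move does not increase $\Psi$. Hence the algorithm never increases $\Psi$.

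Initially, $\Psi\le\frac U{100}+\frac23AU=7.93\,U$. At the end, every measure is zero, so
\[
W+\sum_jz_j\le7.93\,U .
\]
No $z_j$ can equal its cap $8U$, and therefore $\cost(S)=\sum_jz_j\le7.93\,U$. By Lemma~\ref{lem:counter},
\[
|S|-\sum_im_i\le2000\ln793<14000 .
\]
If $\sum_im_i\le k$, return $S$. Otherwise, Lemma~\ref{lem:packing} gives a violated inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
Try every $U=(1+\gamma)^id_{\min}^2/2$ up to $2nd_{\max}^2$. For each, run the ellipsoid method \cite{GLS} on $P_U$. At a queried point, check (\ref{eq:lp}) directly and then apply Lemma~\ref{lem:roundorcut}, stopping as soon as it returns a set.

Every cut is a defining inequality of $P_U$ and has polynomial encoding length. So in polynomial time we either obtain a set or prove that $P_U$ is empty. One value of $U$ lies between $(1+3\gamma)\OPT$ and $(1+5\gamma)\OPT$. By Lemma~\ref{lem:valid}, this value yields a set, whose cost is at most $7.93(1+5\gamma)\OPT<7.95\cdot\OPT$. Return the cheapest set found.
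\end{proof}

\section{A Barrier for Data-Point Algorithms}\label{sec:barrier}

In this section we prove Theorem~\ref{thm:barrier}. We use the following gap version of vertex cover \cite{CC}. There is a rational constant $\beta\in(0,1]$ such that, given a $3$-regular graph $G=(V,E)$ and an integer $p$, it is NP-hard to distinguish between two cases:
\begin{itemize}
\item $G$ has a vertex cover of size at most $p$;
\item every vertex cover of $G$ has size at least $(1+\beta)p$.
\end{itemize}
Every vertex cover has at least $|V|/2$ vertices, so we may assume $p\le|V|\le2p$, and hence $|E|\le3p$. We may also assume that $p$ exceeds any given constant.

\subsection{The Instance}

Define the constants $\theta:=\beta/36$, $N_E:=\lceil3/\beta\rceil$ and $N_V:=\lceil N_E/\theta\rceil$. Build a weighted graph with a \emph{site} for each vertex of $G$, one \emph{hub}, and the following clients.
\begin{itemize}
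\item For each $v\in V$, there are $N_V$ \emph{vertex clients}. Each is joined to site $v$ by an edge of length $1$, and to the hub by an edge of length $1+\theta$.
\item For each $uv\in E$, there are $N_E$ \emph{edge clients}. Each is joined to sites $u$ and $v$ by edges of length $1+2\theta$.
\end{itemize}
Let $X$ be the shortest-path metric of this graph, and let $k:=p+1$. Define
\[
\Gamma:=N_V\big(p+(|V|-p)(1+\theta)^2\big)+N_E|E|(1+2\theta)^2\ \le\ (4N_V+6N_E)\,p .
\]

\begin{lemma}\label{lem:yes}
If $G$ has a vertex cover of size at most $p$, then the optimum is at most $\Gamma$.
\end{lemma}
\begin{proof}
Extend the cover to exactly $p$ vertices, and open their sites and the hub.
\end{proof}

\subsection{The Cost of Data-Point Solutions}

\begin{lemma}\label{lem:no}
If every vertex cover has size at least $(1+\beta)p$ and $p$ is large enough, then every set $S$ of at most $p+1$ clients has $\cost(S)\ge4\Gamma+p$.
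\end{lemma}
\begin{proof}
Two vertex clients of the same vertex are at distance $2$. Every other pair of distinct clients is at distance at least $2+2\theta$. Two clients with no common neighbor are at distance at least $4$.

Suppose $S$ contains $t$ edge clients. Let $V_1$ be the set of vertices that have a vertex client in $S$, so that $|V_1|\le p+1-t$. Let $V_2$ consist of $V_1$ together with the endpoints of the edges that have a client in $S$, so that $|V_2|\le p+1+t$. Let $u$ be the number of edges with no endpoint in $V_2$. Adding one endpoint of each such edge to $V_2$ gives a vertex cover, and therefore
\[
t+u\ge\beta p-1 .
\]

Consider the clients outside $S$. A vertex client of a vertex in $V_1$ pays at least $4$. A client of one of the $u$ uncovered edges pays at least $16$. Every other client pays at least $4(1+\theta)^2$. The clients in $S$ pay nothing, which saves at most $16(p+1)$ compared with these rates. Hence
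\begin{align*}
\cost(S)-4\Gamma\ \ge\ {}&4N_V(t-1)(2\theta+\theta^2)-4N_E|E|(2\theta+3\theta^2)\\
&+N_E\,u\,\big(16-4(1+\theta)^2\big)-16(p+1)\\
\ge\ {}&8N_V\theta t-36N_E\theta p+8N_Eu-16p-O(1)\\
\ge\ {}&8N_E(t+u)-\beta N_Ep-16p-O(1)\\
\ge\ {}&(7\beta N_E-16)\,p-O(1),
\end{align*}
where the $O(1)$ terms depend only on $\beta$. Since $\beta N_E\ge3$, the last expression is at least $p$ when $p$ is large.
\end{proof}

Set $\delta:=1/(4N_V+6N_E+1)$, so that $\delta\Gamma<p$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, a data-point algorithm of ratio $4+\delta$ returns a solution of cost less than $4\Gamma+p$ in the first case, and cannot do so in the second. This proves Theorem~\ref{thm:barrier}.

\section{Discussion}\label{sec:discussion}

We fixed the constants so that the proof is easy to check. Letting the small parameters tend to zero in the same argument gives any ratio above $71/9\approx7.889$, which is two thirds of the bound in Claim~\ref{claim:scalar}. The running time is polynomial but far from practical, because of the enumeration in Section~\ref{sec:stars}.

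The factor is determined by a pair in which one client has full mass and the other has about a third of a unit. When the lighter client is the pivot, it usually stays closed, and the heavier client falls back on its secondary backup. An improvement might come from correlating the decisions of these two clients, as star-rounding algorithms do for a root and its leaves.

Theorem~\ref{thm:barrier} does not rule out a ratio of $4+\eps$ in a concrete space such as $\ell_\infty$, where an algorithm can construct new centers. It does show that such an algorithm would have to use them. Whether this ratio is attainable remains open.

\begin{thebibliography}{99}

\bibitem{ANSW} S.~Ahmadian, A.~Norouzi-Fard, O.~Svensson and J.~Ward. Better guarantees for $k$-means and Euclidean $k$-median by primal-dual algorithms. \emph{SIAM J. Comput.} 49(4), 2020.

\bibitem{Spectral} A.~Anand, M.~Charikar, V.~Cohen-Addad, R.~Gao, F.~Grandoni, E.~Lee, A.~Sharma and E.~van Wijland. Spectral dual fitting for $k$-means. arXiv:2607.14654, 2026.

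\bibitem{ABS} P.~Awasthi, A.~Blum and O.~Sheffet. Stability yields a PTAS for $k$-median and $k$-means clustering. \emph{FOCS}, 2010.

\bibitem{LR} A.~Bar-Noy, R.~Bar-Yehuda, A.~Freund, J.~Naor and B.~Schieber. A unified approach to approximating resource allocation and scheduling. \emph{J. ACM} 48(5), 2001.

\bibitem{BGH1} J.~Byrka, Y.~Guo, Y.~Hu, S.~Li, C.~Wan and Z.~Wang. $k$-Clustering via iterative randomized rounding. arXiv:2604.06046, 2026.

\bibitem{BGH2} J.~Byrka, Y.~Guo, Y.~S.~Hu, S.~Li, Y.~Shin, P.~Vajanopath, C.~Wan and Z.~Wang. Iterative randomized rounding for $k$-median in general and Euclidean metrics. arXiv:2610.31229, 2026.

\bibitem{CNS} D.~Chakrabarty, M.~Negahbani and A.~Sarkar. Approximation algorithms for continuous clustering and facility location problems. \emph{ESA}, 2022.

\bibitem{CCGGLW} M.~Charikar, V.~Cohen-Addad, R.~Gao, F.~Grandoni, E.~Lee and E.~van Wijland. An improved greedy approximation for (metric) $k$-means. \emph{FOCS}, 2025. arXiv:2605.29165.

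\bibitem{CC} M.~Chleb\'{\i}k and J.~Chleb\'{\i}kov\'a. Complexity of approximating bounded variants of optimization problems. \emph{Theoret. Comput. Sci.} 354(3), 2006.

\bibitem{CKL} V.~Cohen-Addad, Karthik C.~S. and E.~Lee. On approximability of clustering problems without candidate centers. \emph{SODA}, 2021.

\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45(4), 1998.

\bibitem{GPST} K.~N.~Gowda, T.~Pensyl, A.~Srinivasan and K.~Trinh. Improved bi-point rounding algorithms and a golden barrier for $k$-median. \emph{SODA}, 2023. arXiv:2210.13395.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{GK} S.~Guha and S.~Khuller. Greedy strikes back: improved facility location algorithms. \emph{J. Algorithms} 31(1), 1999.

\bibitem{HMM} M.~Hajiaghayi, M.~Mahdian and V.~Mirrokni. Metric facility location at the approximation threshold. arXiv:2611.35229, 2026.

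\bibitem{JV} K.~Jain and V.~V.~Vazirani. Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation. \emph{J. ACM} 48(2), 2001.

\bibitem{LS} S.~Li and O.~Svensson. Approximating $k$-median via pseudo-approximation. \emph{SIAM J. Comput.} 45(2), 2016.

\bibitem{MD} N.~S.~Mendelsohn and A.~L.~Dulmage. Some generalizations of the problem of distinct representatives. \emph{Canad. J. Math.} 10, 1958.

\bibitem{OAI} OpenAI. The approximation threshold for metric $k$-median. Preprint, \url{github.com/openai/math}, September 2026.

\end{thebibliography}
\end{document}
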